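# The Bonnet problem for closed surfaces in every codimension: finiteness and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed oriented surface in a space form of any dimension is determined, up to finitely many congruence classes, by its metric, normal connection and mean curvature vector. No further hypothesis is needed. We also extend the bounds of Lawson–Tribuzy and Polymerakis–Vlachos to every codimension. Outside explicit exceptional classes there are at most four congruence classes, and at most two unless the surface lies in a four-dimensional totally umbilical submanifold. Examples show that these bounds are attained.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented Riemannian surface, and all maps are smooth. We write $\mathbb Q^n_c$, $n\ge3$, for the complete simply connected space form of curvature $c$.

Following [PV], two isometric immersions $M\to\mathbb Q^n_c$ have *the same mean curvature* if some parallel isometry between their normal bundles preserves the mean curvature vectors. Let $\mathcal M(f)$ be the set of congruence classes of isometric immersions with the same mean curvature as $f$. It includes the class of $f$.

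### Previous results

For $n=3$, Lawson and Tribuzy [LT] proved that $|\mathcal M(f)|\le2$ if the mean curvature is not constant. Bobenko, Hoffmann and Sageman-Furnas [BHS] constructed tori attaining this bound. The constant mean curvature case is studied in [ST].

For $n=4$, the main theorem of Polymerakis and Vlachos [PV] assumes that neither twistor Gauss lift is vertically harmonic. It gives $|\mathcal M(f)|\le4$, and $|\mathcal M(f)|\le 2$ for spheres. When exactly one lift is vertically harmonic, they show that $\mathcal M(f)$ is a union of two sets, each finite or a circle. They exclude circles for superconformal surfaces, and in $\mathbb R^4$ under a condition on the Euler numbers.

Polymerakis [P] proved the bound $2$ for all spheres in $\mathbb Q^4_c$. He also lowered the bound $4$ under additional assumptions involving isothermicity, and found noncompact surfaces with exactly four classes.

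For minimal surfaces, finiteness is known in $\mathbb S^3$ [R], in $\mathbb S^4$ when the normal bundle is nontrivial [V], and for isotropic surfaces in spheres [DV].

### New results

**Theorem A.** *For every isometric immersion $f\colon M\to\mathbb Q^n_c$, the set $\mathcal M(f)$ is finite.*

In particular, the circles left open in [PV] never occur.

Let $E$ be the normal bundle, $H$ the mean curvature vector, and $\Phi$ the Hopf differential, that is, the $(2,0)$-part of the second fundamental form. Call $f$ **half-holomorphic** if there is an isotropic line subbundle $L\subset E_{\mathbb C}$ and a decomposition $\Phi=\Psi+\Xi$ such that $\Psi\not\equiv0$ is holomorphic with values in $L$, and $\Xi$ has values in $\bar L$.

This is impossible for $n=3$. For $n=4$ it implies that a Gauss lift is vertically harmonic, because a lift is vertically harmonic exactly when the corresponding isotropic part of $\Phi$ is holomorphic [PV, §2.2].

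**Theorem B.** *Suppose that $H$ is not parallel and $f$ is not half-holomorphic. If $n\ge5$ and $E$ is flat, suppose also that $f(M)$ lies in no totally umbilical hypersurface. Then $|\mathcal M(f)|\le4$. Moreover, $|\mathcal M(f)|\le2$ unless $f(M)$ lies in a four-dimensional totally umbilical submanifold (the whole space if $n=4$).*

**Theorem C.** *If $M$ is a sphere, then $|\mathcal M(f)|\le2$ for every $f$ and every $n$.*

The cases $n=3,4$ of Theorems B and C contain the bound of [LT] and the main theorem of [PV].

**Theorem D.**

1. *There is a real-analytic torus in $\mathbb R^4$, with neither Gauss lift vertically harmonic, for which $|\mathcal M(f)|=4$. The four tori are noncongruent even after reparametrization.*
2. *The number $|\mathcal M(f)|$ is unbounded among tori in $\mathbb R^4$ with parallel $H$, and also among those with nonparallel $H$.*
3. *There is a real-analytic immersed sphere in $\mathbb R^4$ with $|\mathcal M(f)|=2$.*
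4. *For each $n\ge5$ there is a torus in $\mathbb R^n$, lying in no totally umbilical hypersurface, that satisfies the hypotheses of Theorem B and has $|\mathcal M(f)|=2$.*

Several ideas come from earlier work. Holomorphic differences of Hopf differentials and bounded harmonic angle functions are used in [LT, PV]. Finite-dimensionality of an elliptic kernel is used in [V, DV, PV]; the form in Lemma 7 adapts Uhlenbeck's argument for finiteness of the uniton number [U]. The connections in §5.2 are the standard ones for constant mean curvature surfaces [B]. The examples in $\mathbb R^4$ use the Weierstrass representation of [K, PP].

## 2. Preliminaries

Write the metric locally as $g=\lambda^2|dz|^2$. Let $K_M$ be its curvature and $K$ the canonical bundle. Extend the metric of $E$ complex bilinearly, so that $|\xi|^2=\langle\xi,\bar\xi\rangle$. The normal connection $\nabla$ makes $E_{\mathbb C}$ a holomorphic bundle. Sections $\Phi,\Psi,\Xi$ of $K^2\otimes E_{\mathbb C}$ have local coefficients $\phi,\psi,\chi$.

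With $R=R^\perp(\partial_z,\partial_{\bar z})$, the Gauss, Codazzi and Ricci equations are
$$
\begin{gathered}
|\phi|^2=\tfrac{\lambda^4}{4}\big(|H|^2+c-K_M\big),\qquad
\nabla_{\bar z}\phi=\tfrac{\lambda^2}{2}\nabla_zH,\\
R\xi=2\lambda^{-2}\big(\langle\xi,\bar\phi\rangle\phi-\langle\xi,\phi\rangle\bar\phi\big).
\end{gathered}\tag{1}
$$
Let $\mathcal S$ be the set of all solutions of (1) for the fixed data $(g,E,\nabla,H)$. Any two solutions have the same pointwise norm, the same $\phi\wedge\bar\phi$, and a holomorphic difference. They are holomorphic if and only if $H$ is parallel. At a point, $R=0$ if and only if $\phi$ is a complex multiple of a real vector. We then call $\phi$ *real up to phase*.

An immersion with the same mean curvature as $f$ gives an element of $\mathcal S$, once its normal bundle is identified with $E$. Call such elements *realized*. We use four standard facts.

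**(F1)** A realized element determines its congruence class, so $|\mathcal M(f)|\le|\mathcal S|$. Two realized elements give the same class if they differ by a parallel orthogonal automorphism of $E$ fixing $H$, even one defined only over a covering of $M$. If $M$ is simply connected, every element is realized. This is the fundamental theorem of submanifolds.

**(F2)** Suppose that $\Phi$ has values in $P_{\mathbb C}$, where $P\subset E$ is a parallel subbundle. Then the $P^\perp$-component $H'$ of $H$ is parallel. The surface lies, with normal bundle $P$, in a complete totally umbilical submanifold, which is a simply connected space form of curvature $c+|H'|^2$. See [Y].

**(F3)** A family of holomorphic sections of $K^r\otimes E_{\mathbb C}$ generates a holomorphic subbundle of $E_{\mathbb C}$, spanned by their values outside a finite set.

**(F4)** In a flat Hermitian bundle over a closed Riemann surface, holomorphic sections are parallel. Holomorphic subbundles have degree at most zero, and those of degree zero are parallel.

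The following lemma is a form of the Lawson–Tribuzy argument.

**Lemma 1.** *Let $s_1,s_2,s_3$ be distinct smooth sections of a Hermitian holomorphic line bundle over $M$, with equal pointwise norms and holomorphic differences. Then they are holomorphic, and are constant unimodular multiples of one another.*

*Proof.* The function $m=(s_3-s_1)/(s_2-s_1)$ is meromorphic. Outside a finite set, the $s_j$ are three distinct points of a circle, so $m$ is not real there. A nonconstant meromorphic function takes real values at infinitely many points. Hence $m$ is a nonreal constant.

The function $-s_1/(s_2-s_1)$ is equidistant from $0$, $1$ and $m$, so it is also constant. Thus each $s_j$ is a constant multiple of $s_2-s_1$. ∎

If $P\subset E$ is a parallel oriented plane bundle, then $P_{\mathbb C}=L^+\oplus L^-$, where $L^\pm$ are conjugate parallel isotropic line bundles. Write $\phi^\pm$ for the components of $\phi$. By (1),
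$$
R|_{L^\pm}=\pm2\lambda^{-2}\big(|\phi^+|^2-|\phi^-|^2\big).\tag{2}
$$
So elements of $\mathcal S$ with a common $P^\perp$-component have the same $|\phi^+|$ and the same $|\phi^-|$. Lemma 1 can then be applied to either component.

A **circle** is a subset $\{\Xi+\mu\Psi:|\mu|=1\}$ of $\mathcal S$ with the following properties. The section $\Psi\not\equiv0$ is holomorphic and generates a line bundle $L$. Either $\Xi\equiv0$, or $L$ is isotropic and $\Xi$ has values in $\bar L$.

If $\Phi$ lies on a circle, then $H$ is parallel or $f$ is half-holomorphic. Conversely, if $f$ is half-holomorphic, then $\Phi$ lies on a circle.

## 3. Nonflat normal bundle

**Proposition 2.** *Suppose that $R\not\equiv0$ and $|\mathcal S|\ge3$. Let $F$ be the subbundle generated by the differences of elements of $\mathcal S$. Then one of the following holds.*

*(a) $F$ has rank one and $\mathcal S$ is a circle.*

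*(b) $F=P_{\mathbb C}$ for a parallel nonflat plane bundle $P$, and all elements of $\mathcal S$ have values in $P_{\mathbb C}$.*

*Proof.* On the open set $\Omega=\{R\ne0\}$, every solution has values in the image of $R$, which is the plane spanned by $\phi,\bar\phi$. Hence $F$ has rank one or two.

*Rank one.* All solutions have the same component $\Xi$ in the Hermitian complement of $F$. By Lemma 1 they have the form $\Xi+\mu\Psi$, with $\Psi$ holomorphic and $\mu$ a unimodular constant.

By the Ricci equation, $\mu\,\psi\wedge\bar\chi+\mu^{-1}\chi\wedge\bar\psi$ takes the same value for three different $\mu$. Therefore $\psi\wedge\bar\chi=0$, so $\Xi$ has values in $\bar F$. If $\Xi\not\equiv0$, the identity $\langle\psi,\bar\chi\rangle=0$ shows that $F$ is isotropic on an open set, and hence everywhere. Every unimodular $\mu$ now gives a solution, which proves (a).

*Rank two.* The image of $R$ lies in $F$ at every point. For a local holomorphic section $s$ of $F$ we thus have
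$$\nabla_{\bar z}\nabla_zs=-Rs\in F.$$
So the second fundamental form $s\mapsto\nabla_zs \bmod F$ is holomorphic. It vanishes on $\Omega$, because $F=\bar F$ there. Hence it vanishes identically, and $F$ is parallel. It follows that $F=\bar F$ everywhere, so $F=P_{\mathbb C}$ with $P$ parallel and nonflat.

All solutions have the same $P^\perp$-component. Suppose it is nowhere zero on a disc $D$. Then $D\cap\Omega=\emptyset$. On $D$ all solutions are real up to phase, and their common nonzero component forces their phases to agree modulo $\pi$. Their differences are therefore also real up to phase on $D$.

Orient $P$, passing to a double cover if necessary. On $D$, the $L^+$- and $L^-$-components of a difference have equal length. A nonzero holomorphic difference cannot vanish identically on $D$. Hence distinct solutions have distinct $L^+$-components and distinct $L^-$-components. By Lemma 1, both $\Phi^+$ and $\Phi^-$ are holomorphic and nonzero.

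Outside a finite set put $w=\log(|\phi^+|^2/|\phi^-|^2)$. A holomorphic section $s$ of $L^\pm$ satisfies $Rs=-(\log|s|^2)_{z\bar z}\,s$. So (2) gives
$$w_{z\bar z}=-4\lambda^{-2}|\phi^-|^2(e^w-1).$$
Thus $|\Delta w|\le C|w|$ locally, and $w=0$ on an open set. Unique continuation [A] gives $w\equiv0$. By (2), $P$ is flat, a contradiction. This proves (b). ∎

**Corollary 3.** *In case (b), $f(M)$ lies in a four-dimensional totally umbilical submanifold and $P$ is orientable. If $H$ is not parallel, then either $|\mathcal S|\le4$ or $\mathcal S$ is a union of at most two circles.*

*Proof.* The first assertion follows from (F2). Let $\mathcal S^\pm$ be the set of $L^\pm$-components of solutions. If both sets have at most two elements, then $|\mathcal S|\le4$.

Otherwise, say $|\mathcal S^+|\ge3$. By Lemma 1, $\mathcal S^+$ consists of unimodular multiples of the nonzero holomorphic section $\Phi^+$. Since $\Phi$ is not holomorphic, $|\mathcal S^-|\le2$. So $\mathcal S$ is the union of the circles $\{\Xi+\mu\Phi^+\}$ with $\Xi\in\mathcal S^-$. ∎

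## 4. Flat normal bundle and the proof of Theorem B

Suppose that $R\equiv0$. Let $W\subset E$ be the parallel subbundle spanned by all parallel translates of the vectors $\nabla_XH$. This definition is compatible with coverings. Write $H=H_W+H_0$, where $H_0$ is a parallel section of $W^\perp$.

The $W^\perp$-component of any $\Phi'\in\mathcal S$ is holomorphic and real up to phase. In a parallel frame, the ratios of its coefficients are real and meromorphic, hence constant. So this component, if nonzero, generates the complexification of a parallel real line bundle.

Let $\hat M\to M$ be the finite cover corresponding to the kernel of $\pi_1M\to H_1(M;\mathbb Z/2)$. All these line bundles become trivial on $\hat M$, so there
$$\Phi'=\Phi'_W+h\nu.\tag{3}$$
Here $h$ is a holomorphic quadratic differential and $\nu$ is a parallel unit section of $W^\perp$. Put $t=\langle\nu,H_0\rangle$, a constant. If $h=0$ we omit $\nu$ and $t$.

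*For a realized element, $(\Phi'_W,h,t)$ determines the congruence class.* Indeed, two choices of $\nu$ with the same $t$ are exchanged by a parallel reflection that fixes $W$ and $H_0$.

Now assume that $H$ is not parallel, so $W\ne0$. Let $\hat{\mathcal S}$ be the set of all pairs $(\Phi'_W,\pm h)$ arising from (3). We regard them as sections of $K^2\otimes(W\oplus\mathbb R)_{\mathbb C}$ over $\hat M$. They are real up to phase, have equal norms, and satisfy the Codazzi equation with $H_W$.

Call two distinct elements of $\hat{\mathcal S}$ a *null pair* if their difference $Q$ satisfies $\langle Q,Q\rangle\equiv0$.

**Lemma 4.** *The difference of a null pair generates a parallel isotropic line bundle $L$, and both elements have values in $L\oplus\bar L$.*

*Proof.* Let $Q=\Phi_1-\Phi_2$. At a point where $Q\ne0$, write $\phi_j=a_j\xi_j$ with $\xi_j$ real. The distinct lines $L$ and $\bar L$ lie in the complex span of $\xi_1,\xi_2$, so this span is $L\oplus\bar L$.

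By continuity, $\Phi_j=\Psi_j+\Xi$ everywhere, with $\Psi_j$ in $L$ and a common $\Xi$ in $\bar L$. Since $\phi_j$ is real up to phase, $|\Psi_j|=|\Xi|$. Hence $|\Xi|\ge|Q|/2$.

So $\Xi$ can vanish only at zeros of $Q$. At a zero of order $m$, in a smooth trivialization of $\bar L$, we have $|\chi|\ge\varepsilon|z|^m$. On small circles, $\chi$ therefore has the same winding number as its Taylor polynomial $T(z,\bar z)$ of degree $m$. On $|z|=r$, the function $z^mT(z,r^2/z)$ is a polynomial in $z$ of degree at most $2m$. The winding number of $\chi$ is thus at most $m$.

Summing indices gives $\deg(K^2\otimes\bar L)\le\deg(K^2\otimes L)$, that is, $\deg L\ge0$. By (F4), $L$ is parallel. ∎

**Lemma 5.** *Any three distinct elements of $\hat{\mathcal S}$ contain a null pair.*

*Proof.* Suppose that the three holomorphic quartic differentials
$$q_{jk}=\langle\Phi_j-\Phi_k,\Phi_j-\Phi_k\rangle,\qquad j<k,$$
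are all nonzero. Let $M'\subset\hat M$ be the complement of their zeros. Locally on $M'$ write $\phi_j=e^{i\alpha_j}\eta_j$, with $\eta_j$ real and $|\eta_j|=\rho>0$. Then
$$
q_{jk}=2e^{i(\alpha_j+\alpha_k)}\big(\rho^2\cos(\alpha_j-\alpha_k)-\langle\eta_j,\eta_k\rangle\big)\,dz^4.\tag{4}
$$

*Step 1: the phase difference is constant.* The bracket in (4) changes sign under $(\alpha_j,\eta_j)\mapsto(\alpha_j+\pi,-\eta_j)$. Require it to be negative for $(j,k)=(1,2)$. This determines $\theta=\alpha_1-\alpha_2$ modulo $2\pi$, independently of the coordinate, and forces $\cos\theta<1$.

So $\theta$ is a globally defined function $M'\to(0,2\pi)$. Modulo $\pi$ it equals $\arg(q_{13}/q_{23})$, so it is harmonic. Being bounded, it extends harmonically to $\hat M$ and is constant.

The holomorphic differential $q=-e^{i\theta}q_{12}$ has phase $e^{2i\alpha_1}$. In a coordinate $w$ with $q=dw^4$, we may therefore write
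$$\Phi_1=\eta_1\,dw^2,\qquad \Phi_2=e^{-i\theta}\eta_2\,dw^2,$$
with $\eta_1,\eta_2$ real. The section $\eta_1$ is defined on all of $M'$ up to sign.

*Step 2: $\theta=\pi$.* Suppose not. The real and imaginary parts of the holomorphic section $\eta_1-e^{-i\theta}\eta_2$ are harmonic in a parallel frame. Hence so are $\eta_2$ and $\eta_1$.

Near a puncture choose $z$ with $q=z^mdz^4$, $m\ge0$. For each component in a parallel frame,
$$(\partial_{\bar z}\phi_1^a)^2=z^m(\partial_{\bar z}\eta_1^a)^2.$$
The left side is smooth across $0$, and $\partial_{\bar z}\eta_1^a$ is antiholomorphic. Applying $\partial_z^m$ shows that $\partial_{\bar z}\eta_1^a$ is bounded. Since $\eta_1$ is real, $\nabla\eta_1$ is bounded, and so is $|\eta_1|$.

Now $\Delta|\eta_1|^2=2|\nabla\eta_1|^2$, and a bounded subharmonic function on $M'$ is constant. Thus $\nabla\eta_1=0$ and $\Phi_1$ is holomorphic. This contradicts the assumption that $H$ is not parallel.

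*Step 3.* In the coordinate $w$, both $\phi_1$ and $\phi_2$ are now real. Their difference $v$ is real and holomorphic, hence parallel. Equality of norms gives $\langle\phi_1,v\rangle=|v|^2/2$, a constant. By the Codazzi equation, $\langle\nabla H,v\rangle=0$. So $\Phi_1-\Phi_2$ generates a parallel line bundle orthogonal to $W$.

By symmetry, all three elements have the same $W$-component. It is not holomorphic, so it is nonzero on an open set. There its phase and the common norm determine $h^2$. Hence the holomorphic differential $h$ has at most two possible values, a contradiction. ∎

**Proposition 6.** *We have $|\hat{\mathcal S}|\le4$. If $|\hat{\mathcal S}|\ge3$, then either $W$ has rank one, or $W$ has rank two and $h=0$ for every element.*

*Proof.* Assume $|\hat{\mathcal S}|\ge3$. By Lemma 5 there is a null pair. For each null pair, Lemma 4 and the Codazzi equation give $W_{\mathbb C}\subset L\oplus\bar L$. So $W$ has rank at most two.

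If the rank is two, both members of every null pair have $h=0$. An element with $h\ne0$, its companion with $-h$, and any third element would then contradict Lemma 5.

For either rank, all elements therefore have values in a single bundle $L\oplus\bar L$ with $L$ parallel. Their $L$-components have equal norms. If these took three different values, they would be holomorphic by Lemma 1. The conjugate Codazzi equation would then make the $\bar L$-component of $H_W$ holomorphic. By (F4), that component, and hence $H$, would be parallel.

So there are at most two $L$-components, and likewise at most two $\bar L$-components. ∎

**Proof of Theorem B.** For $n=3$, Lemma 1 gives $|\mathcal S|\le2$. If $R\not\equiv0$, the hypotheses imply that $\Phi$ lies on no circle, and the result follows from Proposition 2 and Corollary 3.

Let $R\equiv0$ and $n\ge4$. We claim that $W^\perp$ has rank at most one. For $n=4$ this holds because $W\ne0$. For $n\ge5$, a larger rank would place $\Phi$ in a proper parallel subbundle. By (F2), $f(M)$ would then lie in a totally umbilical hypersurface.

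We can therefore use one fixed $\nu$ in (3), so $\mathcal S$ injects into $\hat{\mathcal S}$ and $|\mathcal S|\le4$. If $|\mathcal S|\ge3$, Proposition 6 shows that either $n=4$, or $W$ is a plane bundle and $\Phi$ has values in $W_{\mathbb C}$. Now apply (F2). ∎

## 5. Finiteness

Call a connection on a bundle of rank $N$ *trivial* if it has $N$ linearly independent global parallel sections.

**Lemma 7.** *Let $D^\mu=D+\mu A+\mu^{-1}B$ be connections on a complex bundle of rank $N$ over a closed Riemann surface, where $A$ has type $(1,0)$ and $B$ has type $(0,1)$. Suppose that $D^\mu$ is trivial for infinitely many $\mu\in\mathbb C^*$. Then there are a sequence $\mu_j\to\infty$ and an $N$-dimensional space $Y$ of smooth sections such that each $s\in Y$ is a $C^\infty$-limit of sections $s_j$ with $D^{\mu_j}s_j=0$.*

*Proof.* The curvature of $D^\mu$ is a Laurent polynomial in $\mu$ with infinitely many zeros, so it vanishes identically. Write $A=A_1dz$ and $B=B_1d\bar z$. The coefficient of $\mu$ gives $D_{\bar z}A_1=0$. Hence every $D^\mu$-parallel section satisfies
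$$D_{\bar z}D_zs=A_1B_1s.$$
This equation is globally defined, elliptic and independent of $\mu$. Its solution space $\mathcal K$ is finite-dimensional.

The map $D^\mu\colon\mathcal K\to D\mathcal K+A\mathcal K+B\mathcal K$ is a matrix of Laurent polynomials. Its kernel has dimension $N$ for infinitely many $\mu$. By considering minors, the dimension is at least $N$ for all $\mu$, and it cannot exceed the rank $N$ of the bundle. Take for $Y$ a limit of these kernels, as $\mu_j\to\infty$, in the Grassmannian of $\mathcal K$. ∎

The equation $\operatorname{Hess}\ell=-c\,\ell\,\langle\cdot,\cdot\rangle$ on $\mathbb Q^n_c$ has an $(n+1)$-dimensional solution space. The solutions are the affine functions if $c=0$, and the linear functions in the quadric model otherwise. For an immersion, let $u$ be the restriction of $\ell$ to the surface and $\xi$ the normal part of its gradient. Then
$$
\begin{aligned}
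u_{z\bar z}&=\tfrac{\lambda^2}{2}\big(\langle\xi,H\rangle-cu\big),\\
\lambda^2(\lambda^{-2}u_z)_z&=\langle\xi,\phi\rangle,&
\nabla_z\xi&=-u_zH-2\lambda^{-2}u_{\bar z}\phi,\\
\lambda^2(\lambda^{-2}u_{\bar z})_{\bar z}&=\langle\xi,\bar\phi\rangle,&
\nabla_{\bar z}\xi&=-u_{\bar z}H-2\lambda^{-2}u_z\bar\phi.
\end{aligned}\tag{5}
$$
These equations say that $(u,du,\xi)$ is parallel for a connection on $\mathbb R\oplus T^*M\oplus E$, a bundle of rank $n+1$. For a realized element of $\mathcal S$, this connection is trivial.

### 5.1. Circles

**Proposition 8.** *If infinitely many members of a circle $\{\Xi+\mu\Psi\}$ are realized, then $H$ is parallel. If moreover $\Xi\equiv0$, all these members give the same congruence class.*

*Proof.* Complexify (5), and replace $\phi$ by $\chi+\mu\psi$ and $\bar\phi$ by $\bar\chi+\mu^{-1}\bar\psi$. Lemma 7 applies with $N=n+1$. Let $(u,du,\xi)\in Y$, and pass to the limit in (5) as follows.

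Dividing the two equations of the second row by $\mu_j$ gives $\langle\xi,\psi\rangle=0$ and $u_{\bar z}\psi=0$. Thus $u$ is holomorphic, hence constant. The first row gives $\langle\xi,H\rangle=cu$, and the last equation gives $\nabla_{\bar z}\xi=0$. Wedging the equation for $\nabla_z\xi$ with $\psi$ before taking the limit gives $\nabla_z\xi\in L$.

The elements of $Y$ with $u=0$ therefore form a space $Y_0$, of dimension at least $n$, of holomorphic sections of $E_{\mathbb C}$ satisfying
$$\nabla_z\xi\in L,\qquad\langle\xi,L\rangle=0,\qquad\langle\xi,H\rangle=0.$$
Let $G$ be the subbundle they generate. Its rank $r$ is at most $n-2$.

Choose $\xi_1,\dots,\xi_r\in Y_0$ that span $G$ outside a finite set. Since $\dim Y_0>r$, there is $\xi_0\in Y_0$ outside their complex linear span. Then $\xi_0=\sum m_i\xi_i$ with meromorphic functions $m_i$, not all constant. The section
$$\sum(m_i)_z\,\xi_i=\nabla_z\xi_0-\sum m_i\nabla_z\xi_i$$
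is not identically zero and lies in both $G$ and $L$. Hence $L\subset G$, and consequently $G$ is parallel.

Put $F=G\cap G^\perp$, where the complement is taken for the bilinear metric. Then $F$ is parallel and isotropic, contains $L$, and satisfies $\langle H,F\rangle=0$. So $\langle\nabla_zH,F\rangle=0$. On the other hand,
$$\nabla_zH=2\lambda^{-2}\nabla_{\bar z}\chi\in\bar F.$$
Therefore $|\nabla_zH|^2=0$.

Finally, consider the automorphism equal to $\mu$ on $F$, to $\bar\mu$ on $\bar F$, and to the identity on $(F\oplus\bar F)^\perp$. For $|\mu|=1$ it is real, orthogonal and parallel. It fixes $H$ and takes $\Psi$ to $\mu\Psi$. The second assertion follows from (F1). ∎

**Proof of Theorem A when $R\not\equiv0$.** If $H$ is not parallel, §3 shows that $\mathcal S$ is finite or a union of at most two circles. By Proposition 8, each circle has finitely many realized members.

Let $H$ be parallel and $|\mathcal S|\ge3$. By Proposition 8, it suffices to show that every class is represented on the circle $\{\mu\Phi\}$. This is clear in case (a) of Proposition 2 if $\Xi\equiv0$. If $\Xi\not\equiv0$, then $\Xi$ is holomorphic. So both $L$ and $\bar L$ are holomorphic subbundles, and $L$ is parallel.

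In this situation, as in case (b), all solutions have values in $P_{\mathbb C}$ for a parallel, oriented, nonflat plane bundle $P$. Their components are holomorphic with prescribed norms. So each solution is $\mu_+\Phi^++\mu_-\Phi^-$ with unimodular constants $\mu_\pm$.

The $P$-component of $H$ is parallel and $P$ is nonflat, so this component vanishes. Constant rotations of $P$ therefore fix $H$, and one of them makes $\mu_+=\mu_-$. ∎

**Proof of Theorem C.** If $R\equiv0$, then $E$ is a trivial flat bundle. Since a sphere has no nonzero holomorphic quadratic differentials, $|\mathcal S|=1$.

Suppose that $R\not\equiv0$ and $|\mathcal S|\ge3$. Inner products of differences of solutions are holomorphic quartic differentials, so they vanish. The bundle $F$ of Proposition 2 is thus isotropic, which excludes case (b). So $\mathcal S$ is a circle, and all its members are realized by (F1).

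By Proposition 8, $H$ is parallel. Then $\langle\Psi,\Xi\rangle$ is holomorphic, hence zero, which forces $\Xi\equiv0$. Proposition 8 now gives $|\mathcal M(f)|=1$. ∎

### 5.2. Proof of Theorem A when $R\equiv0$ and $H$ is parallel

We may assume $\Phi\not\equiv0$. Here $W=0$. On $\hat M$ every solution has the form $\mu h\nu$, with $h\not\equiv0$ fixed and $|\mu|=1$. By §4, it suffices to show that only finitely many pairs $(\mu,t)$ are realized.

We have $c+|H|^2>0$. For $c\le0$ this follows by considering a point of $M$ at maximal distance from a fixed point of $\mathbb Q^n_c$. Rescale so that $c+|H|^2=1$. By (F2), a realized pair gives an immersion $\tilde f\colon\hat M\to\mathbb Q^3_{1-t^2}$ with positive unit normal $\nu$, mean curvature $t$ and Hopf differential $\mu h$.

Let $r$ be either complex root of $r^2=1-t^2$. Let $\bar\nabla$ and $\times$ be the Levi-Civita connection and cross product of $\mathbb Q^3_{1-t^2}$. The connection $\bar\nabla_XZ+rX\times Z$ on the complexified tangent bundle is flat, because the curvature of $\bar\nabla$ cancels the term in $r^2$. The base is simply connected, so this connection is trivial.

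For a parallel section $Z$ put
$$
a=(t+ir)\langle Z,\tilde f_z\rangle,\quad b=(t-ir)\langle Z,\tilde f_{\bar z}\rangle,\quad p=\langle Z,\nu\rangle,\quad\zeta=(t+ir)\mu.
$$
Write $h$ also for its local coefficient. Using $\tilde f_z\times\tilde f_{\bar z}=\tfrac i2\lambda^2\nu$, $\nu\times\tilde f_z=i\tilde f_z$ and $(t+ir)(t-ir)=1$, we obtain
$$
\begin{aligned}
\lambda^2(\lambda^{-2}a)_z&=\zeta hp,& b_z&=\tfrac{\lambda^2}2p,& p_z&=-a-2\lambda^{-2}\zeta hb,\\
\lambda^2(\lambda^{-2}b)_{\bar z}&=\zeta^{-1}\bar hp,& a_{\bar z}&=\tfrac{\lambda^2}2p,& p_{\bar z}&=-b-2\lambda^{-2}\zeta^{-1}\bar ha.
\end{aligned}\tag{6}
$$
These equations define a connection for the sections $(a\,dz+b\,d\bar z,\,p)$ of $(T^*\hat M\oplus\mathbb R)_{\mathbb C}$. It depends only on $\zeta$ and has the form in Lemma 7.

Let $\Lambda$ be the set of $\zeta$ for which it is trivial. A realized pair gives $\zeta_\pm=(t\pm ir)\mu\in\Lambda$. Since $\zeta_+\zeta_-=\mu^2$ and $\zeta_++\zeta_-=2t\mu$, it suffices to prove that $\Lambda$ is finite.

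If it is not, Lemma 7 gives a three-dimensional limit space $Y$. For $(a,b,p)\in Y$, equations (6) give $p=b=0$ and $a_{\bar z}=0$. In a chart where $h=1$, the approximating solutions satisfy
$$\zeta_jp_j\to\lambda^2(\lambda^{-2}a)_z,\qquad\zeta_jb_j\to-\tfrac12\lambda^2a,$$
with convergence of all derivatives. The equation $(b_j)_z=\tfrac12\lambda^2p_j$ then yields
$$-(\lambda^2a)_z=\lambda^4(\lambda^{-2}a)_z,$$
that is, $a_z=0$. So the holomorphic form $a\,dz$ has a constant coefficient in this chart. Hence $\dim Y\le1$, a contradiction. ∎

### 5.3. Proof of Theorem A when $R\equiv0$ and $H$ is not parallel

By Proposition 6, $\hat{\mathcal S}$ is finite. Fix $(\Phi_W,h)\in\hat{\mathcal S}$ with $h\not\equiv0$. We must show that only finitely many $t$ are realized.

By (F2), a realized $t$ gives an immersion of $\hat M$ into a space form of curvature $c_0-t^2$, where $c_0=c+|H_0|^2$. It has normal bundle $W\oplus\mathbb R$, mean curvature $(H_W,t)$ and Hopf differential $(\Phi_W,h)$.

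For these data, the connection (5) depends polynomially on $t$. Its holonomy along any loop is therefore an entire function of $t$. Realized values satisfy $|t|\le|H_0|$. If there were infinitely many, the holonomy would be trivial for every real $t$. We show that this fails for $t=-\tau^2$ with $\tau$ large.

*A closed curve.* Remove the zeros of $h$ and pass to the double cover on which $\sqrt h=dx+i\,dy$ is single-valued. The flow of $\partial_x$ preserves the finite area $dx\,dy$, and it is complete outside finitely many orbits. By Poincaré recurrence, some orbit returns arbitrarily close to its starting point after arbitrarily long times.

Stop this orbit slightly before such a return and join it to its starting point by a straight segment. We obtain a closed piecewise smooth curve $\gamma$ on which $\dot x\ge\delta>0$.

*The equations along $\gamma$.* Use the coordinate $z=x+iy$, so that $h=dz^2$. Consider a real parallel section along $\gamma$, with components $(u,u_x,u_y,\xi)$. Write $\xi=(\eta,p)\in W\oplus\mathbb R$ and put $v=p+tu$. Then (5) gives
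$$
\begin{aligned}
dv&=-2\lambda^{-2}(u_x\,dx-u_y\,dy),& du_x&=t(\lambda^2v-2u)\,dx+\cdots,\\
\nabla\eta&=\cdots,& du_y&=t(\lambda^2v+2u)\,dy+\cdots.
\end{aligned}
$$
The dots are linear in $(u,v,u_x,u_y,\eta)$, with coefficients independent of $t$. Set
$$
U=u-\tfrac12\lambda^2v,\quad V=u+\tfrac12\lambda^2v,\quad a=u_x/\tau,\quad b=u_y/\tau,\quad\sigma=\eta/\tau.
$$
The variables $Z=(U,a,V,b,\sigma)$ describe the fibres in a single-valued way along $\gamma$. Up to errors bounded by $C|Z|$, with $C$ independent of $\tau\ge1$, we have
$$
\dot U=2\tau\dot xa,\quad\dot a=2\tau\dot xU,\quad\dot V=2\tau\dot yb,\quad\dot b=-2\tau\dot yV,\quad\nabla_{\dot\gamma}\sigma=0.
$$
Hence $\mathcal F=2Ua-V^2-b^2-|\sigma|^2$ satisfies
$$\dot{\mathcal F}\ge4\tau\delta(U^2+a^2)-C'|Z|^2.$$
Where $\mathcal F>0$, we have $|Z|^2\le2(U^2+a^2)$. For large $\tau$, therefore, $\dot{\mathcal F}>0$ whenever $\mathcal F>0$.

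A parallel section starting with $\mathcal F>0$ cannot return to its initial value. So the holonomy along $\gamma$ is nontrivial. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem D

Identify $\mathbb R^4$ with the quaternions $\mathbb H=\mathbb C\oplus\mathbb Cj$, and write $dz=dx+i\,dy$. Let $p,q$ be nowhere vanishing quaternionic functions satisfying
$$p_xi-p_y=pU,\qquad q_y-iq_x=Uq,\tag{7}$$
where $U$ has values in $\mathbb Cj$. The identity
$$d(p\,dz\,q)=\big((p_xi-p_y)q-p(q_y-iq_x)\big)\,dx\wedge dy\tag{8}$$
shows that $p\,dz\,q$ is closed.

If $df=p\,dz\,q$, then $f$ is a conformal immersion with orthonormal normal frame $e_3=pjq/\lambda$, $e_4=pkq/\lambda$, and
$$
\lambda=|p||q|,\qquad H=\lambda^{-2}\,p\,iU\,q,\qquad\langle de_3,e_4\rangle=*d\log\frac{|p|}{|q|}.\tag{9}
$$
The second formula follows from
$$f_{xx}+f_{yy}=(p_x+p_yi)q+p(q_x+iq_y)=2p\,iU\,q.$$
For the third, $\langle de_3,e_4\rangle$ is the $i$-component of $p^{-1}dp-dq\,q^{-1}$. Multiply the equations (7) by $p^{-1}$ on the left and $q^{-1}$ on the right, respectively, and take $\mathbb C$-components. This shows that the two $i$-components are $*d\log|p|$ and $*d\log|q|$.

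By (9), *immersions with the same $U$, $|p|$ and $|q|$ are isometric and have the same mean curvature.*

For a Gaussian integer $\omega$ of modulus $\beta>0$, define
$$
p_\omega=\exp\big(\langle\omega,z\rangle\,\omega k/\beta\big),\qquad q_\omega=\exp\big(\langle\omega,z\rangle\,\bar\omega k/\beta\big),
$$
where $\langle\omega,z\rangle=\operatorname{Re}(\bar\omega z)$. These are functions of unit length on the torus $\mathbb C/2\pi\mathbb Z[i]$, and they solve (7) with $U=\beta j$. The closed form $p_\omega\,dz\,q_{\omega'}$ has Fourier frequencies among $\pm\omega\pm\omega'$. It is therefore exact whenever $\omega\ne\pm\omega'$.

### (1) Four tori

Take $\beta=5$ and
$$
p=a_1p_5+a_2p_{3+4i},\qquad q=b_1q_{4+3i}+b_2q_{3-4i},
$$
where each of $(a_1,a_2)$ and $(b_1,b_2)$ is $(1,2)$ or $(2,1)$.

The function $|p|^2=5+4\langle p_5,p_{3+4i}\rangle$ is positive and independent of the choice. It is not constant, since $p_5$ and $p_{3+4i}$ agree at $0$ but not everywhere. The same holds for $|q|^2$. We obtain four isometric immersions of the torus with the same mean curvature.

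Here $H=5e_4/\lambda$. By the Codazzi equation, an isotropic part of $\Phi$ is holomorphic only if $\nabla_z\big(\lambda^{-1}(e_3\pm ie_4)\big)=0$ for one of the signs. By (9), this means that $|p|$ or $|q|$ is constant. So neither Gauss lift is vertically harmonic, and Theorem B gives $|\mathcal M(f)|\le4$.

Normalize the immersions to have mean zero. Then $f=\sum a_rb_sf_{rs}$ with fixed nonzero maps $f_{rs}$. The squared lengths of the frequencies of $f_{11},f_{12},f_{21},f_{22}$ lie, respectively, in the disjoint sets
$$\{10,90\},\quad\{20,80\},\quad\{2,98\},\quad\{36,64\}.$$
Suppose that two of the immersions are congruent after a reparametrization. The reparametrization preserves $|H|^2g=25|dz|^2$, so it preserves each eigenspace of the flat Laplacian. Comparing $L^2$-norms of eigencomponents shows that all products $a_rb_s$ agree. Hence the two choices coincide, and $|\mathcal M(f)|=4$. ∎

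### (2) No uniform bound

Let $\beta=5^m$. Up to sign, there are $4m+2$ Gaussian integers of modulus $\beta$. Fix two of them, $\omega_1$ and $\omega_2$, and take either $p=p_{\omega_1}$ or $p=p_{\omega_1}+2p_{\omega_2}$. Let $q=q_\omega$, where $\omega$ runs over the remaining $4m$.

This gives $4m$ isometric tori with the same mean curvature and distinct differentials. By (9), $H$ is parallel for the first choice of $p$, while $|H|$ is nonconstant for the second.

Comparing $f_x$, $f_y$ and $H$ at $z=0$ shows that the linear part of a congruence between two of these tori fixes $1,i,k$. Only two orthogonal maps do so. Hence $|\mathcal M(f)|\ge2m$. ∎

### (3) Two spheres

For $a=\pm i$ define
$$
f_a(z)=(1+z^3j)^{-1}(z+az^2j)=\frac{z(1+\bar a|z|^4)+z^2(a-|z|^2)\,j}{1+|z|^6}.
$$
In the coordinate $w=1/z$,
$$f_a=\frac{\bar w(\bar a+|w|^4)+\bar w^2(a|w|^2-1)\,j}{1+|w|^6},$$
so $f_a$ is a real-analytic immersion near $\infty$.

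On $\mathbb C$ we have $df_a=p\,dz\,q_a$, where $p=(1+z^3j)^{-1}$ and
$$
q_a=1+2azj-3z^2jf_a=\frac{(1+3\bar a|z|^4-2|z|^6)+z(2a-3|z|^2-a|z|^6)\,j}{1+|z|^6}.
$$
The first bracket never vanishes, so $f_a$ is an immersion. The formula also shows that $|q_i|=|q_{-i}|$.

The function $p$ satisfies (7) with $U$ equal to the commutator $[i,3z^2jp]$. This lies in $\mathbb Cj$ and does not depend on $a$. By (8), $q_a$ satisfies (7) with the same $U$.

So $f_i$ and $f_{-i}$ are isometric and have the same mean curvature over $\mathbb C$. The parallel isometry of normal bundles extends across $\infty$, as does any parallel section of a smooth connection across a puncture.

A congruence between them would be linear, since $f_a(0)=0$. Consider the polynomials $(1+|z|^6)f_a$. Their terms of degree one force the congruence to be the identity on $\mathbb C\subset\mathbb H$. Their terms of degree five force it to be minus the identity there. So no congruence exists, and $|\mathcal M(f_i)|=2$ by Theorem C. ∎

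### (4) Two tori in $\mathbb R^n$, $n\ge5$

Choose a smooth $1$-periodic function $\kappa_0$ that vanishes near the integers and has $\int_0^1\kappa_0=\pi$. The unit speed plane curve $\gamma_0$ with curvature $\kappa_0$ closes after length $2$.

On the sphere of radius $1/a$, the frame of a curve $\sigma_0$ with geodesic curvature $\kappa_0$ satisfies
$$T'=\kappa_0N+a\nu,\qquad N'=-\kappa_0T,\qquad\nu'=-aT.$$
The rotation angle of its monodromy over $[0,1]$ is continuous in $a\ge0$ and equals $\pi$ at $a=0$. Whether or not this angle is constant, it is a rational multiple of $\pi$ for some $a>0$. Fix such an $a$. Then $\gamma_0$ and $\sigma_0$ close, with their frames, after a common integer length $\ell$.

Let $m=n-4$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. Define an $m\ell$-periodic function $\kappa$ by $\kappa=\kappa_0e_r$ on $[(r-1)\ell,r\ell]$. Let $\gamma$ in $\mathbb R^{m+1}$ and $\sigma$ in $\mathbb S^{m+1}(1/a)\subset\mathbb R^{m+2}$ be the unit speed curves whose geodesic curvature vector is $\kappa$ in a parallel normal frame. On each of these intervals they trace a copy of $\gamma_0$ or $\sigma_0$. Hence they close with their frames.

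The maps
$$f(x,y)=(\sigma(x),\gamma_0(y)),\qquad\tilde f(x,y)=(\gamma(x),\sigma_0(y))$$
are isometric immersions of one flat torus into $\mathbb R^n$. In global parallel normal frames, they have
$$2H=(\kappa(x),\kappa_0(y),a),\qquad4\phi=(\kappa(x),-\kappa_0(y),\pm a).$$
So they have the same nonparallel mean curvature. They are not congruent, because $|f_{xx}|\ne|\tilde f_{xx}|$.

The values of $\phi$ span $\mathbb R^{n-2}$, so no nonzero parallel normal field is orthogonal to $\phi$. Hence $f$ lies in no totally umbilical hypersurface. The flat case of the proof of Theorem B did not use the assumption on half-holomorphicity, and it gives $|\mathcal S|\le2$. Thus $f$ is not half-holomorphic, and $|\mathcal M(f)|=2$. ∎
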